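\documentclass[reprint,amsmath,amssymb,nofootinbib,aps,pra,floatfix]{revtex4-2}
\usepackage{braket}
\usepackage{upgreek}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\us}{$\upmu$s}
\newcommand{\ErYSO}{$^{167}$Er$^{3+}$:Y$_2$SiO$_5$}

\begin{document}

\title{Optimal recall at any gain for a cavity-free telecom spin-state memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rephased amplified spontaneous emission (RASE) combines an entanglement source and a multimode memory in one crystal. In free space its ideal recall efficiency is $1-1/G$, so it is inefficient at the low gain $G$ needed for quantum applications. Here, we show theoretically that a coherent seed pulse removes this trade-off. The seed writes a gain profile that exactly matches the stored excitation to the recall mode. The efficiency becomes $1-e^{-d}$, the single-pass optimum for optical depth $d$, at every gain and for any line shape. For the \ErYSO\ crystal of a recent experiment, the ideal efficiency at 7~dB gain rises from 80\% to 99.97\%, and the two-mode squeezing from 8.0 to 12.5~dB. The same value holds in the single-photon limit, where no choice of oscillator strengths takes unseeded RASE above 81.5\%. The sequence also cancels hyperfine inhomogeneous broadening, raising the write-time limit from 158~\us\ to the 1.35~ms optical coherence time. We estimate the effect of imperfections and the pulse accuracy required.
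\end{abstract}

\maketitle

\section{Introduction}

Quantum repeaters need light that is entangled with a long-lived memory, and they need to read that memory with high efficiency \cite{Sangouard11}. An atomic ensemble can supply the entanglement and the storage together \cite{DLCZ}. Rephased amplified spontaneous emission (RASE) does this for many temporal modes at once \cite{Ledingham10,Beavan12,Ferguson16}. An inverted ensemble with gain $G$ emits amplified spontaneous emission (ASE), and the atomic excitation entangled with the ASE is later recalled as an echo. Each ASE mode holds $G-1$ photons on average. Photon-counting repeaters therefore need $G-1\ll1$, and continuous-variable experiments use modest gain to limit their sensitivity to noise.

\ErYSO\ is well suited to RASE, with a 1538~nm transition and a hyperfine coherence time above one second \cite{Rancic18}. Stuart \textit{et al.} \cite{Stuart} used 4-level RASE in this material to reach an efficiency of 81\% at a gain of 36~dB. They verified entanglement at 7~dB, where the efficiency was 17\%. Part of this drop is intrinsic, since even a perfect free-space experiment obeys \cite{Ledingham10,Duda23,Stuart}
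\begin{equation}
\eta=1-1/G. \label{eq:led}
\end{equation}
They also found that the write-time, the optical delay over which the echo survives, was held to 158~\us\ by hyperfine inhomogeneous broadening.

Several ways around Eq.~\eqref{eq:led} have been proposed. A switchable impedance-matched cavity gives unit efficiency in theory \cite{Williamson14,Hanamura26}, and cavities have recently taken absorptive rare-earth memories to 90\% \cite{Sun26,Liu26}. They add loss, locking and bandwidth constraints. In free space, one can emit on a weak transition and recall on a strong one \cite{Ledingham10,Stevenson14}, but the echo is then partly reabsorbed. Stevenson \textit{et al.} \cite{Stevenson14} found about 70\% this way. They reported near-unit values for a crystal with a tailored ion density, in simulations with a delay of a few inverse linewidths. We show below that, in the multimode limit, a density profile shared by the two transitions cannot give more than 81.5\% at low gain. The work closest to ours is that of Ho \textit{et al.} \cite{Ho18}. They used the attenuation of a weak write pulse to shape a spin wave for near-optimal backward retrieval, in a single-mode cold-atom source at low excitation.

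Here, we introduce seeded RASE, which also shapes the stored excitation through pulse propagation. We use amplification of the pulse, including its saturation, and find that the mode matching is then exact at every gain and every frequency. The protocol is multimode and needs only a uniform crystal and co-propagating beams. The results are analytical. We report no experiment or simulation, and the crystal parameters are those of Ref.~\cite{Stuart}.

\section{Theory}

\subsection{Material and spectral preparation}

We use the levels $g=\ket{+\frac52}_g$, $e=\ket{+\frac52}_e$ and $r=\ket{+\frac72}_g$, and one spare ground level $w$, such as $\ket{+\frac32}_g$. As in Ref.~\cite{Stuart}, the memory ions start in $r$ and the other levels are empty.

The $g$--$e$ transition is strong. With all memory ions in $g$, its intensity absorption coefficient is $\beta(\omega)$ and its optical depth is $d(\omega)=\beta L$. The measured peak gain of 36~dB corresponds to $d=8.3$ over a path $L=6$~mm. The $r$--$e$ transition is 28 times weaker and lies 794~MHz away. All optical $\pi$-pulses are applied on $r$--$e$, where they suffer little distortion. Microwave $\pi$-pulses drive $g$--$r$ and $g$--$w$.

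\subsection{Memory protocol}

The sequence is given in Table~\ref{tab:seq}. The ensemble is fully inverted, and a weak coherent seed is sent in on $g$--$e$ during $-\tau<t<\tau$. The seed is amplified, so it de-excites ions mainly near the output face. Each ion is left in a superposition of two branches, with amplitude $c$ in $e$ and amplitude $s$ in $g$.

The $s$ branch is parked in $r$ for a time $t_w$. The pulse $M_w$ then clears $g$ of any ions that have decayed into it, and $\pi_2$ exchanges the two branches. For the next $t_w$ only the $s$ branch is excited. This is the ASE window, and the excitation that the ASE leaves in $g$ is the signal.

The pulse $M_2$ moves the signal to $r$ and the $c$ branch to $g$. The two branches then rephase and emit an echo of the seed. A closing pulse, which is the time reverse of the input seed, is sent in along with this echo. It returns both branches to $g$. The signal is thus written with a reduced coupling, but is read with the full optical depth. After a storage time $t_b$, the pulse $\pi_3$ moves the signal to $e$ and the RASE is emitted.

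\begin{table}[t]
\caption{Seeded RASE. The last three columns give the level held by each branch and by the signal after each step. ASE is collected for $t_2<t<t_3$. ASE emitted at time $t$ is paired with RASE at time $t_4+t_e-t$. Two more $g$--$r$ pulses, $t_b/2$ apart and both after the closing pulse, refocus the storage period.}
\label{tab:seq}
\begin{ruledtabular}
\begin{tabular}{llccc}
Time & Pulse & $c$ & $s$ & Signal\\ \hline
$-\tau$ & $\pi_1$ ($r$--$e$) & $e$ & & \\
$0$ & seed ($g$--$e$) & $e$ & $g$ & \\
$t_1=\tau$ & $M_1$ ($g$--$r$) & $e$ & $r$ & \\
$t_2=t_1+t_w$ & $M_w$ ($g$--$w$), $\pi_2$ ($r$--$e$) & $r$ & $e$ & $g$\\
$t_3=t_2+t_w$ & $M_2$ ($g$--$r$) & $g$ & $e$ & $r$\\
$t_e=t_3+\tau$ & closing ($g$--$e$) & $g$ & $g$ & $r$\\
$t_4=t_3+t_b$ & $\pi_3$ ($r$--$e$) & $g$ & $g$ & $e$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Model}\label{sec:model}

We take the energy of $g$ as zero. An ion has optical detuning $\Delta$ and a shift $\delta$ of level $r$, with any joint distribution. In retarded time, the amplitudes $\psi=(\psi_g,\psi_e)$ and the classical field $\Omega$ on $g$--$e$ obey the Maxwell-Bloch equations
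\begin{align}
\partial_t\psi&=-iH\psi,\qquad H=\begin{pmatrix}0&\Omega^*\\ \Omega&\Delta\end{pmatrix},\nonumber\\
\partial_z\Omega&=-i\int\frac{d\Delta}{2\pi}\,\beta(\Delta)\,\psi_e\psi_g^*. \label{eq:mb}
\end{align}
The line shape $\beta$ is any smooth, integrable function. A fraction $p(\Delta)$ of the ions has the complex response
\begin{equation}
\kappa_p(\omega)=\frac{i}{2\pi}\int\frac{\beta(\Delta)p(\Delta)\,d\Delta}{\omega-\Delta+i0},\qquad \mathrm{Re}\,\kappa_p=\frac{\beta p}{2}, \label{eq:kappa}
\end{equation}
and we write $\kappa$ when $p=1$. The imaginary part is the dispersion, which we keep throughout.

Our idealizations are of the same kind as those behind Eq.~\eqref{eq:led}.
\begin{enumerate}
\item Propagation is one dimensional. The transit time through the crystal is neglected in the microwave phase.
\item Each $\pi$-pulse is an instantaneous, perfect exchange of two levels. Transitions other than $g$--$e$ are optically thin.
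\item There is no decay, homogeneous dephasing or background absorption.
\item The number of ions is large, so quantum fluctuations can be treated linearly. The seed is not linearized.
\item We take the multimode limit, in which $\tau$ and $t_w$ are long compared with the response time of the medium. The seed and its free-induction tail have ended by $t_1$, and the modes we use lie inside the ASE window.
\end{enumerate}
Section~\ref{sec:imp} considers departures from this model.

\section{Results}

We first find the gain profile, and from it the efficiency, entanglement and write-time. We then turn to imperfections.

\subsection{Seeded gain profile}

After the seed, an ion at depth $z$ with detuning $\omega$ is in the state $s\ket g+c\,e^{-i\omega t}\ket e$. Let $p(z,\omega)=|s|^2$. Appendix A shows that, for a seed of any shape and strength,
\begin{equation}
\partial_z s=(\kappa-\kappa_p)^*s. \label{eq:s}
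\end{equation}
That is, $s$ grows with the gain of the population that the seed leaves excited.

During the ASE window the excited fraction is $p$. The ASE amplitude gain $K(z,\omega)$, from the input face to depth $z$, therefore obeys $\partial_zK=\kappa_pK$ with $K(0)=1$. The seed and the ASE see complementary parts of the ensemble, so $\kappa_p$ cancels in the product:
\begin{equation}
s(z)K^*(z)=s(0)\,e^{\kappa^*z}. \label{eq:key}
\end{equation}
This identity is the basis of the protocol.

Write $p_0=|s(0)|^2$. Since $\partial_z|K|^2=\beta p|K|^2=\beta p_0e^{\beta z}$, we have $|K|^2=1+p_0(e^{\beta z}-1)$. The profile and the ASE gain are then
\begin{align}
p(z)&=\frac{p_0e^{\beta z}}{1+p_0(e^{\beta z}-1)},\label{eq:p}\\
G&=|K(L)|^2=1+p_0(e^d-1).\label{eq:G}
\end{align}
For a short seed of area $\theta$, $p_0=\sin^2(\theta/2)$. The seed area thus selects any gain between 1 and $e^d$. For $d=8.3$, $G=1.1$ needs $\theta=0.003\pi$, and $G=5$ (7~dB) needs $\theta=0.02\pi$.

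\subsection{Recall efficiency}

Appendix B shows that the closing pulse returns both branches of every ion to $g$. Appendix C then solves the quantum equations at each frequency. The ASE forms a pure two-mode squeezed state, with $n=G-1$ excitations per mode, with a single atomic mode. That mode has the normalized profile
\begin{equation}
f(z)=\sqrt{\beta/n}\;s(z)K^*(z). \label{eq:f}
\end{equation}
All atomic modes orthogonal to $f$ remain in vacuum. Recall is a beamsplitter that sends this mode into the RASE field with efficiency
\begin{equation}
\eta=\Big|\int_0^Lh^*f\,dz\Big|^2,\qquad h(z)=\sqrt\beta\,e^{-\kappa^*(L-z)}, \label{eq:overlap}
\end{equation}
and adds only vacuum.

By Eq.~\eqref{eq:key}, $f$ is proportional to $h$ in both amplitude and phase. Hence $\eta=\int|h|^2dz$, which gives
\begin{equation}
\boxed{\;\eta(\omega)=1-e^{-d(\omega)}\quad\text{for every }1<G<e^d.\;} \label{eq:main}
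\end{equation}
The efficiency that unseeded RASE reaches only at its maximum gain is now available at all gains. No tuning is involved, because an error in the seed area changes $G$ but not $\eta$.

Equation~\eqref{eq:main} is optimal for recall in one pass through the freely evolving, non-inverted ensemble. If only part of the population absorbs, the depth is some $d'\le d$, and $\int|h|^2dz=1-e^{-d'}$. The Cauchy-Schwarz inequality then gives $\eta\le1-e^{-d}$ for every stored mode. Equality requires $|f|^2\propto e^{\beta z}$. Since $|f|^2=\partial_z|K|^2/n$, this forces the profile in Eq.~\eqref{eq:p}. The seed therefore writes the only gain profile that attains the optimum.

The same formulas bound unseeded RASE. Let the ASE and RASE transitions have optical depths $d_A=\ln G$ and $d_R$. Allow any ion density in position and frequency, shared by the two transitions. At a given frequency, let $x\in[0,1]$ be the fraction of the total depth lying between the input face and $z$. In this coordinate the density drops out:
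\begin{equation*}
|f|^2=\frac{d_Ae^{d_Ax}}{G-1},\qquad |h|^2=d_Re^{-d_R(1-x)}.
\end{equation*}
Dispersion can only reduce the overlap below $\int|f||h|\,dx$, so
\begin{equation}
\eta\le\frac{4d_Ad_R}{(d_A+d_R)^2}\,\frac{\big(e^{d_A/2}-e^{-d_R/2}\big)^2}{e^{d_A}-1}. \label{eq:unseeded}
\end{equation}
For $d_R=d_A$ this is Eq.~\eqref{eq:led}. As $G\to1$ it tends to $4(1-e^{-d_R/2})^2/d_R$, which has a maximum of 81.5\% at $d_R=2.51$. Changing the density scales the writing and reading couplings together, whereas the seed changes their ratio along the crystal. Table~\ref{tab:res} compares the three cases.

\begin{table}[t]
\caption{Ideal efficiency $\eta$ and two-mode squeezing at the crystal. Columns (a) are for RASE with equal oscillator strengths, Eq.~\eqref{eq:led}. Columns (b) are the bound for any strengths and shared density, Eq.~\eqref{eq:unseeded} maximized over $d_R$. Columns (c) are for seeded RASE with $d=8.3$.}
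\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 &\multicolumn{3}{c}{$\eta$ (\%)}&\multicolumn{3}{c}{Squeezing (dB)}\\
$G$&(a)&(b)&(c)&(a)&(b)&(c)\\ \hline
1.01&1.0&81.5&99.97&0.05&0.77&0.87\\
1.1&9.1&82.2&99.97&0.5&2.4&2.7\\
2&50&86.7&99.97&3.6&6.4&7.7\\
5&80&92.1&99.97&8.0&10.3&12.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Quantum entanglement}

We use the inseparability criterion \cite{Duan00} in the form adopted in Ref.~\cite{Stuart}. The quadratures of the two fields are combined as $\sqrt b\,I_A+\sqrt{1-b}\,I_R$ and $\sqrt b\,Q_A-\sqrt{1-b}\,Q_R$. If the sum $\lambda(b)$ of their variances is below 2, the fields are entangled.

Let both fields have transmission $\ell$ to the detector, and let the vacuum variance be 1. The quadrature variances are $1+2\ell n$ and $1+2\ell\eta n$, and the covariance has magnitude $2\ell\sqrt{\eta n(n+1)}$. The minimum of $\lambda$ is twice the smaller eigenvalue of this $2\times2$ matrix:
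\begin{equation}
\frac{\lambda_{\min}}2=1-\ell\Big[\sqrt{(1+\eta)^2n^2+4\eta n}-(1+\eta)n\Big]. \label{eq:lambda}
\end{equation}
As a check, the values of Ref.~\cite{Stuart} ($n=4$, $\eta=0.17$, $\ell=0.30$) give 1.83, compared with the measured $1.81\pm0.05$.

Table~\ref{tab:res} lists the squeezing, $-10\log_{10}(\lambda_{\min}/2)$, for $\ell=1$. At 7~dB gain, seeding raises the ideal value from 8.0 to 12.5~dB. This is within 0.02~dB of the squeezing of the pure light-atom state.

\subsection{Write-time}

In 4-level RASE the light is emitted and recalled on different transitions, and the spread of their frequency difference limits the write-time \cite{Stuart}. Seeded RASE uses one transition for both. It does introduce a new risk, which is that the two branches could dephase against each other before they recombine.

The sequence prevents this. Between $t_1$ and $t_3$, each branch spends $t_w$ in $e$ and $t_w$ in $r$, so $\Delta$ and $\delta$ enter only through a common phase. Appendix C shows that this phase also cancels between the ASE and the RASE, for every emission time. Equation~\eqref{eq:main} therefore holds for any $t_w$ and any static hyperfine broadening.

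The remaining limit is homogeneous dephasing. At low gain it is simple to include. The $c$ branch is in $e$ for a time $t_w+\tau$, and the signal path is in $e$ for a total of $t_w+\tau$. These intervals do not overlap. Independent Markovian dephasing then multiplies the echo amplitude of every mode by
\begin{equation}
\exp[-2(t_w+\tau)/T_2]. \label{eq:T2}
\end{equation}
Reference~\cite{Stuart} defines the write-time as the total optical delay at which the amplitude falls to $1/e$. Here this is $T_2=1.35$~ms, which is 8.6 times the 158~\us\ of the 4-level scheme.

\subsection{Imperfections}\label{sec:imp}

This section gives leading-order estimates for $n\ll1$ and $d\gg1$, rather than exact results. In this regime the $s$ branch is small, and an ASE photon heralds one excitation whose profile follows the seed.

\subsubsection{Loss}

A background absorption $\beta_b$ slows the growth of the seed, but it attenuates the heralding photon by a compensating amount. The heralded profile is still $e^{\beta z/2}$. Suppose that pulse errors leave a fraction $\xi$ of the $c$ branch in $g$ for recall, and that the signal has a wavevector mismatch $q$. Evaluating the overlap at line center, and including Eq.~\eqref{eq:T2}, gives
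\begin{equation}
\eta\simeq P\,e^{-4(t_w+\tau)/T_2}\,\frac{4\xi}{(1+\xi+\beta_b/\beta)^2+4q^2/\beta^2}. \label{eq:loss}
\end{equation}
Here $P$ is the probability that the pulses after the ASE window transfer the signal.

The mismatch comes from the microwave pulses, which carry no optical momentum. The signal path goes from $g$ to $r$ twice, and the $c$ branch goes from $r$ to $g$ once. So $q$ is three times the wavenumber in the crystal at 794~MHz, about 90~m$^{-1}$, compared with $\beta=1400$~m$^{-1}$. With the 0.3~dB background of Ref.~\cite{Stuart}, the last factor in Eq.~\eqref{eq:loss} is 0.988 for $\xi=1$ and 0.984 for $\xi=0.9$. For $\xi=1$ and $t_w+\tau=30$~\us, the estimate is $\eta\simeq0.90P$.

\subsubsection{Noise}

Stray population is a greater concern than loss. There are three main contributions, and each should be small compared with $n$.

First, a stray fraction $\epsilon$ in $e$ during the ASE window adds about $\epsilon d$ photons to each ASE mode. Errors in $\pi_2$ contribute directly. Decay contributes at most $(2\tau+b_rt_w)/T_1$ to $\epsilon$, where $b_r$ is the branching ratio into $r$. For $T_1=10$~ms, $2\tau=10$~\us, $t_w=100$~\us\ and $b_r=0.03$, decay adds about 0.01 photons.

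Second, a stray fraction in $r$ at $t_4$ adds about that many photons to each RASE mode. It comes from microwave pulse errors, as in any spin-rephased memory, and from decay, which gives at most a fraction of order $t_w/T_1$.

Third, the $c$ branch emits high-gain ASE while the $s$ branch is parked, and $M_w$ removes the resulting excitation. An error $\epsilon_w$ in this pulse leaves about $\epsilon_we^d|F(t_w)|^2$ excitations in the signal mode. Here $F(t)=\langle e^{-i\delta t}\rangle$ is the spin dephasing function, whose decay time we expect to be similar to the 25~\us\ storage time of Ref.~\cite{Stuart}. Short windows may need a second clearing pulse.

The first contribution is the most demanding. At $G=1.1$ it calls for a $\pi_2$ error near $10^{-3}$, whereas Ref.~\cite{Stuart} bounds the error of its square pulses only by 7\%. The requirement can be relaxed by not exchanging the two branches directly. Replace $M_w$ and $\pi_2$ by six $\pi$-pulses, in the order
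\begin{equation*}
g\text{--}e',\quad e\text{--}w,\quad r\text{--}e,\quad g\text{--}w,\quad g\text{--}r,\quad g\text{--}w,
\end{equation*}
where $e'$ is another excited level with a weak transition to $g$. The net effect on the two branches is unchanged, so Eq.~\eqref{eq:main} still holds. Any part of the $c$ branch left in $e$ by the second pulse is now removed by the third, and ends in $w$. An optical pulse error $\epsilon_o$ then adds only $\epsilon_o^2d$ photons, which is below 0.01 for $\epsilon_o=3\%$.

\section{Discussion}

We have shown that the link between gain and efficiency in free-space RASE can be broken without a cavity. The ions that emit the ASE must be weakly coupled when writing and strongly coupled when reading. A coherent superposition provides this change, and the saturated seed gives it the correct dependence on depth. The argument needs only a strong optical transition and controllable auxiliary ground levels, so it is not specific to Er.

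\textit{Efficiency} -- The 99.97\% figure is a limit of the ideal model. It should be compared with the 80\% that the same model gives for unseeded RASE at 7~dB, and not with the measured 17\%. In practice, pulse errors and $T_2$ will set the efficiency, through Eq.~\eqref{eq:loss}. We have not treated diffraction or the transverse beam profiles, which were significant at high gain in Ref.~\cite{Stuart}.

\textit{Fidelity} -- In the ideal model, recall adds only vacuum, and the $\pi$-pulses stay spectrally resolved from the quantum fields. The protocol does give up some of the tolerance of 4-level RASE to pulse errors. It also produces bright seed and echo pulses at the signal frequency, which must be gated out in time. These are its main costs, along with the need for microwave control.

\textit{Storage time} -- After the closing pulse, the signal is an ordinary ground-state spin wave. Further pairs of microwave pulses can extend its storage towards the hyperfine coherence time \cite{Rancic18} without changing the mode matching.

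\textit{Mode capacity} -- At the bandwidth of Ref.~\cite{Stuart}, a write-time of 1.35~ms raises the time-bandwidth product from 40 to about 340. This assumes that excitation of the ensemble does not shorten $T_2$. Note that all modes share the decay in Eq.~\eqref{eq:T2}, and that parking the $s$ branch adds $t_w$ to each cycle. Since Eqs.~\eqref{eq:G} and \eqref{eq:main} hold frequency by frequency, the seed spectrum can also set the gain of each spectral channel without affecting its efficiency.

\section{Conclusion}

We have described a seeded form of RASE that, in the standard one-dimensional model, recalls with the optimal single-pass efficiency $1-e^{-d}$ at every gain. For an existing \ErYSO\ crystal this limit is 99.97\%. Unseeded free-space RASE is limited to 81.5\% in the single-photon regime, whatever the oscillator strengths. The sequence also removes the hyperfine limit on the write-time. A first test could use classical fields: with a probe in the ASE window, the ratio of echo energy to added probe energy, $\eta n/n$, should remain constant as the seed area is reduced.

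\section*{Appendix A: Seed propagation}

Here we derive Eq.~\eqref{eq:s}. The method is the Lax pair of Ablowitz, Kaup and Newell \cite{AKN74}, which extends the area theorem \cite{McCall69} to each detuning. We give the steps needed for an inverted medium.

Let $\Pi=\ket e\!\bra e$ and $\rho(\Delta)=\psi\psi^\dagger$. The field equation in Eq.~\eqref{eq:mb} can be written as
\begin{equation*}
\partial_zH=-i\int\frac{d\Delta}{2\pi}\,\beta\,[\Pi,\rho(\Delta)].
\end{equation*}
Fix a detuning $\omega$, write $H=H(\omega)$, and define
\begin{equation*}
Y(z,t)=\int\frac{d\Delta}{2\pi}\,\frac{\beta(\Delta)\rho(\Delta)}{\omega-\Delta-i0}.
\end{equation*}
Since $H(\Delta)=H-(\omega-\Delta)\Pi$, each $\rho$ obeys $\partial_t\rho=-i[H,\rho]+i(\omega-\Delta)[\Pi,\rho]$. Integrating over $\Delta$ gives
\begin{equation}
\partial_tY=-i[H,Y]-\partial_zH. \label{eq:lax}
\end{equation}

For the ion with detuning $\omega$, define
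\begin{equation*}
\mathcal D=\partial_z\psi-iY\psi-\kappa^*\psi.
\end{equation*}
Differentiating and using Eq.~\eqref{eq:lax} gives $\partial_t\mathcal D=-iH\mathcal D$. Before the seed, $\psi=e^{-i\omega t}\ket e$ at every $z$, and $Y=i\kappa^*\Pi$. So $\mathcal D=0$ initially, and hence at all times. Its $g$ component reads
\begin{equation}
\partial_z\psi_g=(\kappa^*+iY_{gg})\psi_g+iY_{ge}\psi_e. \label{eq:gcomp}
\end{equation}

After the seed, $\psi_g=s$ and $Y_{gg}=i\kappa_p^*$. The off-diagonal element is
\begin{align*}
Y_{ge}(t)&=i\int_0^\infty dt'\,e^{-i\omega t'}\,\mathcal P^*(t+t'),\\
\mathcal P(t)&=\int\frac{d\Delta}{2\pi}\,\beta\,c\,s^*e^{-i\Delta t}.
\end{align*}
$\mathcal P$ is the freely decaying polarization left by the seed. By assumption 5 it vanishes for $t\ge t_1$, so $Y_{ge}=0$. Equation~\eqref{eq:gcomp} then reduces to Eq.~\eqref{eq:s}.

\section*{Appendix B: Recombination of the branches}

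We omit the fixed phases of the $\pi$-pulses. They are the same for all ions and can be absorbed into the phase of the closing pulse.

For $t_1<t<t_3$, level $g$ has no macroscopic population, so there is no classical field on $g$--$e$. The branches evolve freely between pulses. At $t_1$ their amplitudes are $ce^{-i\Delta\tau}$ and $s$, and each then gains the phase $e^{-i(\Delta+\delta)t_w}$. Define
\begin{equation*}
u=t-t_e,\qquad \chi=e^{-i\Delta(t_w+\tau)-i\delta t_w}.
\end{equation*}
The amplitude in $e$ during the ASE window is
\begin{equation}
\psi_e=\chi\,s\,e^{-i\Delta u}, \label{eq:window}
\end{equation}
and just after $M_2$, where $u=-\tau$, the state is
\begin{equation}
(\psi_g,\psi_e)=\chi\,(c,\;s\,e^{i\Delta\tau}). \label{eq:t3}
\end{equation}

Let $(\psi,\Omega)$ now denote the solution of Eq.~\eqref{eq:mb} during the seed, and set
\begin{align*}
\psi'_g(u)&=e^{-i\Delta u}\psi_e(-u),\\
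\psi'_e(u)&=e^{-i\Delta u}\psi_g(-u),\\
\Omega'(z,u)&=-\Omega^*(z,-u).
\end{align*}
Substitution gives $\partial_u\psi'_g=-i\Omega'^*\psi'_e$ and $\partial_u\psi'_e=-i\Delta\psi'_e-i\Omega'\psi'_g$. Also $\psi'_e\psi_g'^*=(\psi_e\psi_g^*)^*(-u)$, so $\Omega'$ obeys the field equation. The primed quantities therefore solve Eq.~\eqref{eq:mb}, and so does $(\chi\psi',\Omega')$.

At $u=-\tau$, $\chi\psi'$ equals Eq.~\eqref{eq:t3}. If the closing pulse $\Omega'(0,u)=-\Omega^*(0,-u)$ is sent in, this solution has the correct initial and boundary values, and it describes the actual evolution. At $u=\tau$ it gives $\psi'=(1,0)$. Every ion ends in $\chi\ket g$, with no phase that depends on $z$. The signal is in $r$ during this step and is unaffected.

Time-reversal arguments of this kind are familiar from memories based on reversible broadening \cite{Kraus06}, including the use of an auxiliary input pulse at finite optical depth \cite{Longdell08}.

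\section*{Appendix C: Quantum fields}

We follow the linearized treatment of Ref.~\cite{Ledingham10}, but expand about the superposition written by the seed.

For each ion, let $\ket\psi$ be its classical state and let $\ket\sigma$ be the signal state of Table~\ref{tab:seq}. Both evolve under the same classical pulses, so $\hat b=\ket\psi\!\bra\sigma$ changes only through the quantum field. The state $\ket\sigma$ lies in $w$ before $t_2$, and is therefore empty when the ASE window opens. To first order in the fluctuations, Eq.~\eqref{eq:window} and the final state of Appendix B give
\begin{align*}
\ket g\!\bra e&\simeq s\,e^{-i\Delta u}(\chi^*\hat b)^\dagger&&\text{(ASE window)},\\
\ket g\!\bra e&\simeq e^{-i\Delta v}\,\chi^*\hat b&&\text{(RASE window)},
\end{align*}
where $v=t-t_4$. In the second line, $\ket\psi$ and $\ket\sigma$ have each spent $t_b/2$ in $r$ during storage, so those phases cancel. Without the refocusing pulses, $\eta$ would be multiplied by $|F(t_b)|^2$.

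The same operator $\chi^*\hat b$ appears in both lines, so $\delta$ drops out. We sum it over the ions at $(z,\Delta)$ to form a boson field with $[B,B'^\dagger]=\delta(z-z')\delta(\Delta-\Delta')$. The light field obeys $[a(t),a^\dagger(t')]=\delta(t-t')$.

\textit{ASE} -- The equations of motion are
\begin{align*}
\partial_uB&=-i\sqrt{\beta/2\pi}\;s\,e^{-i\Delta u}a^\dagger,\\
\partial_za&=-i\int d\Delta\sqrt{\beta/2\pi}\;s\,e^{-i\Delta u}B^\dagger.
\end{align*}
Integrate the first, substitute it into the second, and transform with $a(\omega)=(2\pi)^{-1/2}\int a\,e^{i\omega u}du$. With $B_0$ and $B_1$ the atomic fields at $\Delta=\omega$ before and after the window,
\begin{equation*}
\partial_za=\kappa_pa-i\sqrt\beta\,sB_0^\dagger,\qquad B_1=B_0-i\sqrt\beta\,s\,a^\dagger.
\end{equation*}
For a vacuum input $a_0$, the solution is
\begin{equation}
a(z)=K(z)\Big[a_0-i\int_0^z\frac{\sqrt\beta\,s}{K}B_0^\dagger\,dz'\Big]. \label{eq:az}
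\end{equation}
Define the modes
\begin{equation*}
V=\sqrt{\frac Gn}\int_0^L\frac{\sqrt\beta\,s^*}{K^*}B_0\,dz,\qquad S=\int_0^Lf^*B_1\,dz,
\end{equation*}
with $f$ from Eq.~\eqref{eq:f}. Both are normalized, because $\int\beta p|K|^{-2}dz=n/G$ and $\int\beta p|K|^2dz=n$.

Insert Eq.~\eqref{eq:az} into $S$, exchange the order of integration, and use $\int_z^L\beta p|K|^2dz'=G-|K(z)|^2$. This gives
\begin{equation*}
S=-i\sqrt n\,a_0^\dagger+\int_0^L\sqrt{\frac\beta n}\,s^*\Big[K+\frac{G-|K|^2}{K^*}\Big]B_0\,dz.
\end{equation*}
The bracket equals $G/K^*$. Writing $A$ for $a(L)$ with the phase of $K(L)$ removed, we obtain
\begin{equation}
A=\sqrt G\,a_0-i\sqrt n\,V^\dagger,\qquad S=\sqrt G\,V-i\sqrt n\,a_0^\dagger.
\end{equation}
This is two-mode squeezing of the vacuum.

An atomic output mode orthogonal to $f$ commutes with $A$ and $S^\dagger$, and hence with $a_0=\sqrt G\,A+i\sqrt n\,S^\dagger$. It is linear in $B_0$ and $a_0^\dagger$, so it can contain only $B_0$. It is therefore in vacuum.

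\textit{RASE} -- The same steps for the ensemble in $g$, with the transform taken in $v$, give $\partial_za=-\kappa a-i\sqrt\beta\,B_1$. For a vacuum input $a_0'$, the output is
\begin{equation}
R=e^{-\kappa L}a_0'-i\int_0^Lh^*B_1\,dz.
\end{equation}
Resolve $h$ along $f$ and its orthogonal complement. Up to a known spectral phase, $R=\sqrt\eta\,S+\sqrt{1-\eta}\,V'$, where $V'$ is a vacuum mode and $\eta$ is given by Eq.~\eqref{eq:overlap}. The fields $A$ and $R$ are correlated at equal $\omega$, which pairs the times $v=-u$ as stated in Table~\ref{tab:seq}.

Nothing in this appendix requires a uniform density, if $\kappa(L-z)$ is replaced by $\int_z^L\kappa\,dz'$. Setting $s=1$, with separate values of $\beta$ for writing and reading, gives the profiles used in Eq.~\eqref{eq:unseeded}.

\begin{thebibliography}{99}
\bibitem{Sangouard11} N. Sangouard, C. Simon, H. de Riedmatten, and N. Gisin, Rev. Mod. Phys. \textbf{83}, 33 (2011).
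\bibitem{DLCZ} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{Ledingham10} P. M. Ledingham, W. R. Naylor, J. J. Longdell, S. E. Beavan, and M. J. Sellars, Phys. Rev. A \textbf{81}, 012301 (2010).
\bibitem{Beavan12} S. E. Beavan, M. P. Hedges, and M. J. Sellars, Phys. Rev. Lett. \textbf{109}, 093603 (2012).
\bibitem{Ferguson16} K. R. Ferguson, S. E. Beavan, J. J. Longdell, and M. J. Sellars, Phys. Rev. Lett. \textbf{117}, 020501 (2016).
\bibitem{Rancic18} M. Ran\v{c}i\'c, M. P. Hedges, R. L. Ahlefeldt, and M. J. Sellars, Nat. Phys. \textbf{14}, 50 (2018).
\bibitem{Stuart} J. Stuart, K. Smith, M. Hedges, R. Ahlefeldt, and M. Sellars, arXiv:2409.12503.
\bibitem{Duda23} C. K. Duda, K. R. Ferguson, R. L. Ahlefeldt, M. P. Hedges, and M. J. Sellars, arXiv:2207.07058.
\bibitem{Williamson14} L. A. Williamson and J. J. Longdell, New J. Phys. \textbf{16}, 073046 (2014).
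\bibitem{Hanamura26} F. Hanamura, S. Bao, J. L. Yoo, A. Auff\`eves, and S. Touzard, arXiv:2605.26783.
\bibitem{Sun26} W. Sun \textit{et al.}, arXiv:2609.19807.
\bibitem{Liu26} P.-X. Liu \textit{et al.}, arXiv:2611.40456.
\bibitem{Stevenson14} R. N. Stevenson, M. R. Hush, A. R. R. Carvalho, S. E. Beavan, M. J. Sellars, and J. J. Hope, New J. Phys. \textbf{16}, 033042 (2014).
\bibitem{Ho18} M. Ho, C. Teo, H. de Riedmatten, and N. Sangouard, arXiv:1707.03353.
\bibitem{Duan00} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000).
\bibitem{AKN74} M. J. Ablowitz, D. J. Kaup, and A. C. Newell, J. Math. Phys. \textbf{15}, 1852 (1974).
\bibitem{McCall69} S. L. McCall and E. L. Hahn, Phys. Rev. \textbf{183}, 457 (1969).
\bibitem{Kraus06} B. Kraus, W. Tittel, N. Gisin, M. Nilsson, S. Kr\"oll, and J. I. Cirac, Phys. Rev. A \textbf{73}, 020302(R) (2006).
\bibitem{Longdell08} J. J. Longdell, G. H\'etet, M. J. Sellars, and P. K. Lam, arXiv:0807.0067.
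\end{thebibliography}

\end{document}
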